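\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{takeaway}{Takeaway}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Graphons}{{\widehat{\mathcal{W}}}}
\newcommand{\cut}{\square}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cutnorm}[1]{\lVert #1\rVert_{\cut}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title[Convergence of gradient flows on graphons]{Convergence of gradient flows on graphons: a counterexample, the exact condition, a short proof}
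\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Oh, Pal, Somani and Tripathi states that gradient flows of a cut-continuous semiconvex function on large symmetric matrices converge to a gradient flow on graphons whenever their initial conditions converge in the cut metric. In that generality the statement is false, already for a multiple of the edge density. We find the necessary and sufficient condition for its conclusion, and give a short proof of convergence in every case where it holds. The matrix flows and the graphon flow turn out to be orbits of one semigroup in a Hilbert space, and a single Gronwall estimate compares them. No $\Gamma$-convergence, discretization error bound or assumption on slopes is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that $n$ particles in $\rr^d$ move by steepest descent of an energy that depends only on their empirical measure. For large $n$, and under convexity assumptions, this motion is described by a gradient flow in the Wasserstein space~\cite{AGS}. If the unknowns are instead the edge weights of a dense graph, and the energy ignores the names of the vertices, then the role of the empirical measure passes to the graphon~\cite{Lov}. Oh, Pal, Somani and Tripathi~\cite{OPST} built a theory of gradient flows in this setting. Their main theorem asserts that the flows on $k\times k$ matrices converge to the flow on graphons as soon as the initial conditions converge in the cut metric.

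Our aim is a simpler proof of that theorem. However, \emph{the theorem is false as stated}, so it cannot be proved in its full generality. The matrix entries are confined to $[-1,1]$, and the cut metric does not see how many of them are pressed against the ends of this interval. We give a counterexample in Section~\ref{sec:counter}. We then prove the convergence under one additional condition, and show that this condition is also necessary. The proof therefore covers every instance in which the asserted convergence is true. The remaining assertions of the theorem, which concern the limit curve, are proved with no additional hypothesis.

\subsection{Setup and Main results}\label{sec:setup}
Let $\Hcal$ be the Hilbert space of symmetric functions in $L^2([0,1]^2)$, with norm $\norm{\cdot}$. The \emph{kernels} form the closed convex set $\Wcal=\{W\in\Hcal:|W|\le1\}$. Symmetric $k\times k$ matrices with entries in $[-1,1]$ are identified with the set $\Wcal_k\subset\Wcal$ of step functions on the uniform $k\times k$ grid. The graphon of a kernel $W$ is written $[W]$, and $\Graphons$, $\Graphons_k$ are the images of $\Wcal$, $\Wcal_k$. The space $\Graphons$ carries the cut metric $\delta_\cut$ and the invariant $L^2$ metric $\delta_2$, and gradient flows are taken with respect to the latter. Section~\ref{sec:background} recalls the definitions.

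Given $F\colon\Graphons\to\rr\cup\{\infty\}$, put $f(W)=F([W])$ on $\Wcal$ and $f=\infty$ on $\Hcal\setminus\Wcal$. The hypotheses of~\cite{OPST} are the following.
\begin{itemize}
\item[(F1)] $F$ is continuous with respect to $\delta_\cut$.
\item[(F2)] For some $\lambda\in\rr$, $F$ is $\lambda$-semiconvex along generalized geodesics.
\end{itemize}
Let $[U_k]\in\Graphons_k$ converge to $[U]$ in $\delta_\cut$. Let $\omega^{(k)}$ be the gradient flow of $F$ on $\Graphons_k$ from $[U_k]$, and let $\omega$ be the minimizing movement of $F$ on $\Graphons$ from $[U]$. Assuming (F1), (F2), and that the local slopes satisfy $|\partial F|([U])<\infty$ and $\limsup_k|\partial F|([U_k])<\infty$, the main theorem of~\cite[Section 1.1]{OPST} states that for every $T\ge0$,
\begin{equation}\label{eq:claim}
\lim_{k\to\infty}\ \sup_{t\in[0,T]}\delta_\cut\big(\omega^{(k)}_t,\omega_t\big)=0.
\end{equation}
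It adds that $\omega$ is a curve of maximal slope under further conditions.

Set $L=\max\{0,-\lambda\}$. We shall see in Lemma~\ref{lem:convex} that (F2) makes $f+\frac L2\norm{\cdot}^2$ convex on $\Hcal$. This is our only use of (F2), and it may be assumed in its place. If $f$ is also lower semicontinuous, it generates a classical gradient flow $(S_t)_{t\ge0}$ in $\Hcal$. Our first theorem says that this one semigroup contains all the flows above.

\begin{theorem}[One semigroup]\label{thm:one}
Let $F$ be $\delta_2$-lower semicontinuous and satisfy \textup{(F2)}, and let $U,V\in\dom f$.
\begin{itemize}
\item[(i)] The curve $t\mapsto[S_tU]$ is the unique minimizing movement of $F$ from $[U]$, and it is a curve of maximal slope.
\item[(ii)] If $[U]\in\Graphons_k$, this curve is also the gradient flow of $F$ on $\Graphons_k$.
\item[(iii)] $\delta_2([S_tU],[S_tV])\le e^{Lt}\delta_2([U],[V])$ for all $t\ge0$.
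\end{itemize}
\end{theorem}

In particular~\eqref{eq:claim} holds, in the stronger metric $\delta_2$ and with a rate, whenever the initial conditions converge in $\delta_2$. The second theorem settles the case of convergence in $\delta_\cut$.

\begin{theorem}[Convergence of Gradient Flows]\label{thm:main}
Let $F$ satisfy \textup{(F1)} and \textup{(F2)}. Let $[U_k]\in\Graphons_k$ converge in $\delta_\cut$ to $[U]\in\dom F$, and choose any representatives $U_k\in\Wcal$ with $\cutnorm{U_k-U}\to0$. For every $T\ge0$ the following are equivalent.
\begin{itemize}
\item[(a)] The convergence~\eqref{eq:claim} holds.
\item[(b)] $\displaystyle\sup_{t\in[0,T]}\dist_{\Hcal}\big(U_k+(S_tU-U),\,\Wcal\big)\to0$.
\item[(c)] $\displaystyle\sup_{t\in[0,T]}\norm{(S_tU_k-U_k)-(S_tU-U)}\to0$.
\end{itemize}
They all hold if, for some $\epsilon>0$, the entries of $\omega^{(k)}_t$ lie in $[-1+\epsilon,1-\epsilon]$ for all $k$ and all $t\in[0,T]$.
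\end{theorem}

Condition (b) involves only the initial matrices and the limiting flow. It asks that the displacement of the limiting flow, when added to the initial matrices, respect the bounds $\pm1$ up to an error that vanishes in $L^2$. Neither theorem assumes anything about slopes.

\subsubsection{A counterexample and discussion}\label{sec:counter}
Take $F([W])=-\int W$. This function is $\delta_\cut$-continuous and affine along generalized geodesics, and its local slope is at most $1$ everywhere. All the hypotheses of~\cite{OPST} are thus met. An implicit Euler step of size $\tau$ sends $W$ to $\min\{W+\tau,1\}$, for matrices and kernels alike, so
\begin{equation}\label{eq:linear}
S_tW=\min\{W+t,1\}.
\end{equation}
For $k=2^m$, let $H_k\in\Wcal_k$ be the kernel of the $m$-th tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. This symmetric $\pm1$ matrix squares to $k$ times the identity. Hence the integral operator with kernel $H_k$ has norm $k^{-1/2}$, and $\cutnorm{H_k}\le k^{-1/2}$.

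Put $U_k=H_k$ if $k$ is a power of $2$, and $U_k=0$ otherwise. Then $\cutnorm{U_k}\to0$. For $0<t\le1$,
\[
S_t0=t,\qquad S_tH_k=\frac t2+\Big(1-\frac t2\Big)H_k .
\]
So $\omega^{(k)}_t$ tends to the constant graphon $t/2$ along the powers of $2$, and equals the constant graphon $t$ for all other $k$. The sequence has no limit, and~\eqref{eq:claim} fails however $\omega$ is defined.

The step of~\cite{OPST} that breaks is the $\Gamma$-convergence statement, Proposition 4.5 there. Its recovery sequence adds a term of small cut norm to a competitor, and the sum need not take values in $[-1,1]$. In the example the sum is $\tau+H_k$. Condition (b) is what makes such sums admissible along the flow.

\subsection{Method and earlier work}
The argument of~\cite{OPST} glues optimal couplings, proves $\Gamma$-convergence of each Euler step, and exchanges the limits in dimension and step size by means of the metric error estimates of~\cite{AGS}. We replace all of this by three observations.
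\begin{enumerate}
\item With the zero graphon as base, every line segment is a generalized geodesic. This moves the problem to $\Hcal$.
\item By symmetry, the flow in $\Hcal$ never leaves $\Wcal_k$. There is thus no discretization error to estimate.
\item A sequence of small cut norm is asymptotically orthogonal to all relabelings of a fixed kernel. This lets the usual Gronwall comparison of two solutions ignore such a sequence.
\end{enumerate}

Several of these ideas have precedents. In the Wasserstein space, Cavagnari, Savar\'e and Sodini~\cite{CSS1,CSS2} lift to an invariant semigroup in a Hilbert space, observe that it preserves discrete measures, and obtain particle limits from its contractivity. Theorem~\ref{thm:one} is the graphon version of their scheme. Kernel representatives of graphon flows already appear in~\cite{OPST} for differentiable $F$, and our competitor $S_tU+U_k-U$ is modeled on the recovery sequence of that paper. The comparison of two solutions by monotonicity is classical~\cite{Bre}. The use of the energy identity in Section~\ref{sec:necessity} is in the spirit of Sandier and Serfaty~\cite{SS}.

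The closest later work is by Harchaoui, Oh, Pal, Somani and Tripathi~\cite[Theorem 1.4]{HOPST}. They prove convergence of reflected matrix diffusions for differentiable energies and $L^2$-convergent initial data. In the remark following that theorem they show, with reflected Brownian motions, that cut convergence of the data does not suffice. Our counterexample is a noiseless form of the same boundary effect. Limits that remember the distribution of the entries are studied in~\cite{APST}. We have not found the criterion of Theorem~\ref{thm:main} in the literature.

\subsection{Notations}
We write $\inner{\cdot,\cdot}$ for the inner product of $\Hcal$, and $\dom$ for the set where a function is finite. The measure preserving maps of $[0,1]$ form the set $\Tcal$, and $\Ical\subset\Tcal$ is the group of invertible ones. For $\varphi\in\Tcal$ we put $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$. An inequality $a_k\le b_k+o(1)$ means $\limsup_k(a_k-b_k)\le0$. References to~\cite{OPST} follow its arXiv text.

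\subsection{Organization of the paper}
Section~\ref{sec:background} states the standard results we use, and Section~\ref{sec:prelims} proves three short lemmas. Theorem~\ref{thm:one} is proved in Section~\ref{sec:euler}, and the convergence of the flows in Section~\ref{sec:convergence}. A reader who wants only the corrected theorem can stop there. Section~\ref{sec:necessity} proves that condition (b) is necessary, Section~\ref{sec:weak} treats a weaker reading of (F2), and Section~\ref{sec:examples} contains examples.

\section{Background material}\label{sec:background}

\subsection{Graphons and Metrics on Graphons}
The cut norm of $W\in\Hcal$ is $\cutnorm{W}=\sup_{A,B}|\int_{A\times B}W|$, over Borel sets $A,B\subset[0,1]$. It satisfies $\cutnorm{W}\le\norm{W}$, and both norms are unchanged by $W\mapsto W^\varphi$ for $\varphi\in\Tcal$. Two kernels define the same graphon if they are of the form $W^\varphi$ and $W^\psi$ for some $W\in\Wcal$ and $\varphi,\psi\in\Tcal$. We use two facts from the theory of graph limits~\cite{Lov,Jan}. First,
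\begin{equation}\label{eq:metrics}
\delta_\cut([U],[V])=\inf_{\varphi\in\Ical}\cutnorm{U-V^\varphi},\qquad
\delta_2([U],[V])=\inf_{\varphi\in\Ical}\norm{U-V^\varphi}
\end{equation}
are well defined metrics on $\Graphons$. Second, $(\Graphons,\delta_\cut)$ is compact~\cite{LS}.

\subsection{Gradient Flows on metric spaces}
Let $[B],[U],[V]\in\Graphons$, and let $\varphi,\varphi_0,\varphi_1\in\Tcal$ satisfy
\[
\norm{B^\varphi-U^{\varphi_0}}=\delta_2([B],[U]),\qquad \norm{B^\varphi-V^{\varphi_1}}=\delta_2([B],[V]).
\]
Then $\vartheta_t=[(1-t)U^{\varphi_0}+tV^{\varphi_1}]$, $t\in[0,1]$, is called a \emph{generalized geodesic} with base $[B]$. Condition (F2) requires that along such curves
\begin{equation}\label{eq:F2}
F(\vartheta_t)\le(1-t)F(\vartheta_0)+tF(\vartheta_1)-\tfrac\lambda2t(1-t)\delta_2^2(\vartheta_0,\vartheta_1).
\end{equation}

An \emph{implicit Euler step} of size $\tau$ from $[U]$ selects a minimizer of $F+\frac1{2\tau}\delta_2^2([U],\cdot)$ over $\Graphons$. The \emph{minimizing movement} from $[U]$ is the limit, as the largest step size tends to $0$, of the piecewise constant curves obtained by iterating such steps. As in the proof in~\cite{OPST}, the iteration starts at $[U]$ itself. The \emph{gradient flow on $\Graphons_k$} is defined in the same way, with the minimization restricted to $\Graphons_k$.

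The \emph{local slope} and the \emph{metric derivative} are
\[
|\partial F|([U])=\limsup_{\delta_2([U],[V])\to0}\frac{(F([U])-F([V]))^+}{\delta_2([U],[V])},\qquad
|\omega'|(t)=\lim_{s\to t}\frac{\delta_2(\omega_s,\omega_t)}{|s-t|}.
\]
A locally absolutely continuous curve $\omega$ is a \emph{curve of maximal slope} if $F\circ\omega$ is non-increasing and $(F\circ\omega)'(t)\le-\frac12|\omega'|^2(t)-\frac12|\partial F|^2(\omega_t)$ for a.e.\ $t$.

\subsection{Gradient Flows on Hilbert spaces}
Let $f\colon\Hcal\to\rr\cup\{\infty\}$ be lower semicontinuous, with $f+\frac L2\norm{\cdot}^2$ convex for some $L\ge0$. For $X\in\dom f$, we write $\xi\in\partial f(X)$ if
\begin{equation}\label{eq:subgrad}
\inner{\xi,V-X}\le f(V)-f(X)+\tfrac L2\norm{V-X}^2\qquad\text{for all }V\in\Hcal.
\end{equation}
The following is textbook material; see~\cite[Chapter III]{Bre} and~\cite[Section 1.4 and Chapter 4]{AGS}.

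\begin{theorem}\label{thm:hilbert}
Let $U,V\in\dom f$.
\begin{itemize}
\item[(i)] If $\tau>0$ and $\tau L<1$, the function $f+\frac1{2\tau}\norm{\cdot-U}^2$ has a unique minimizer $j_\tau U$, and every minimizing sequence converges to it in norm.
\item[(ii)] There is a unique locally absolutely continuous curve $W_t=S_tU$, $t\ge0$, with $W_0=U$ and $-\dot W_t\in\partial f(W_t)$ for a.e.\ $t$. It satisfies
\begin{equation}\label{eq:energy}
f(W_s)-f(W_t)=\int_s^t\norm{\dot W_r}^2\diff r,\qquad 0\le s\le t,
\end{equation}
and $t\mapsto e^{-Lt}\norm{S_tU-S_tV}$ is non-increasing.
\item[(iii)] The piecewise constant interpolations of the iterates $j_{\tau_n}\cdots j_{\tau_1}U$ converge in norm to $S_tU$ as the largest step size tends to $0$.
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{sec:prelims}

We begin by turning (F2) into ordinary semiconvexity.

\begin{lemma}\label{lem:convex}
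If $F$ satisfies \textup{(F2)}, then for all $U,V\in\dom f$ and $t\in[0,1]$,
\begin{equation}\label{eq:convex}
f((1-t)U+tV)\le(1-t)f(U)+tf(V)+\tfrac L2t(1-t)\norm{U-V}^2 .
\end{equation}
Equivalently, $f+\frac L2\norm{\cdot}^2$ is convex on $\Hcal$.
\end{lemma}
\begin{proof}
Every $W\in\Wcal$ satisfies $\delta_2([0],[W])=\norm{W}$. Hence $[(1-t)U+tV]$ is a generalized geodesic with base $[0]$. Apply~\eqref{eq:F2} and use $-\lambda\delta_2^2([U],[V])\le L\norm{U-V}^2$.
\end{proof}

The other two lemmas describe what a perturbation of small cut norm leaves unchanged.

\begin{definition}
A sequence $(N_k)$ in $\Hcal$ is \emph{null} if $\sup_k\norm{N_k}<\infty$ and $\cutnorm{N_k}\to0$.
\end{definition}

\begin{lemma}\label{lem:null}\leavevmode
\begin{itemize}
\item[(i)] If $(N_k)$ is null, $X\in\Hcal$ and $\psi_k\in\Tcal$, then $\inner{N_k,X^{\psi_k}}\to0$.
\item[(ii)] Assume \textup{(F1)}. If $A_k,B_k\in\Wcal$, $(A_k-B_k)$ is null and $\sup_kf(A_k)<\infty$, then $f(B_k)-f(A_k)\to0$.
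\end{itemize}
\end{lemma}
\begin{proof}
If $X$ is the indicator of a measurable rectangle, then so is $X^{\psi_k}$, and $|\int N_kX^{\psi_k}|\le\cutnorm{N_k}$. Such indicators span a dense subspace of $L^2([0,1]^2)$, which gives (i). For (ii), let $M=1+\sup_kf(A_k)$. The real valued function $\min\{F,M\}$ is continuous on a compact space, hence uniformly continuous. So $\min\{f(B_k),M\}-f(A_k)\to0$, and the minimum equals $f(B_k)$ for large $k$.
\end{proof}

The next lemma says that in~\eqref{eq:subgrad} and~\eqref{eq:convex} a null sequence may be subtracted from the increment, even if its $L^2$ norm is large.

\begin{lemma}\label{lem:key}
Assume \textup{(F1)} and \textup{(F2)}. Let $X\in\dom f$, let $V_k\in\Wcal$ satisfy $\sup_kf(V_k)<\infty$, let $(N_k)$ be null, and put $E_k=V_k-X-N_k$. Then, for $\xi\in\partial f(X)$ and $\theta\in[0,1]$,
\begin{align}
\inner{\xi,E_k}&\le f(V_k)-f(X)+\tfrac L2\norm{E_k}^2+o(1),\label{eq:key1}\\
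f((1-\theta)V_k+\theta X)&\le(1-\theta)f(V_k)+\theta f(X)+\tfrac L2\theta(1-\theta)\norm{E_k}^2+o(1).\label{eq:key2}
\end{align}
\end{lemma}
\begin{proof}
It is enough to find, inside any subsequence, a further subsequence along which the inequalities hold. By compactness and~\eqref{eq:metrics} we may therefore assume that $V_k-V^{\psi_k}$ is null, for some $V\in\Wcal$ and $\psi_k\in\Ical$. Put $D_k=V^{\psi_k}-X$. With $(V^{\psi_k},D_k)$ in place of $(V_k,E_k)$, the two inequalities hold without error, by~\eqref{eq:subgrad} and~\eqref{eq:convex}.

By Lemma~\ref{lem:null}(ii), replacing $V^{\psi_k}$ by $V_k$ changes the values of $f$ that occur by $o(1)$. Moreover $E_k-D_k$ is null, so by Lemma~\ref{lem:null}(i) its inner products with $\xi$ and with $D_k$ tend to $0$. Thus $\inner{\xi,E_k}=\inner{\xi,D_k}+o(1)$ and $\norm{D_k}^2\le\norm{E_k}^2+o(1)$, and both claims follow.
\end{proof}

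\section{Gradient Flows on Graphons}\label{sec:flows}

\subsection{Implicit Euler method and existence}\label{sec:euler}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The function $f$ is lower semicontinuous on $\Hcal$ because $\Wcal$ is closed and $\delta_2([U],[V])\le\norm{U-V}$. By Lemma~\ref{lem:convex}, Theorem~\ref{thm:hilbert} applies. For $\varphi\in\Ical$, the map $W\mapsto W^\varphi$ is a linear isometry of $\Hcal$ onto itself that preserves $f$. Uniqueness therefore gives
\begin{equation}\label{eq:equivariance}
j_\tau(U^\varphi)=(j_\tau U)^\varphi,\qquad S_t(U^\varphi)=(S_tU)^\varphi.
\end{equation}
So $\norm{S_tU-(S_tV)^\varphi}\le e^{Lt}\norm{U-V^\varphi}$, and taking the infimum over $\varphi$ proves (iii).

For (i), fix $\tau>0$ with $\tau L<1$ and let $\Psi=f+\frac1{2\tau}\norm{\cdot-U}^2$. By~\eqref{eq:metrics},
\[
F([V])+\tfrac1{2\tau}\delta_2^2([U],[V])=\inf_{\varphi\in\Ical}\Psi(V^\varphi).
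\]
Hence $[j_\tau U]$ minimizes the left side. If $[V]$ is any minimizer, then some sequence $V^{\varphi_n}$ is minimizing for $\Psi$ and so converges to $j_\tau U$. This forces $[V]=[j_\tau U]$. The Euler scheme on $\Graphons$ is thus uniquely solvable and is the image of the scheme in $\Hcal$. By Theorem~\ref{thm:hilbert}(iii) it converges in $\delta_2$ to $\omega_t=[W_t]$, where $W_t=S_tU$.

The curve $\omega$ is locally absolutely continuous, with $|\omega'|(t)\le\norm{\dot W_t}$ for a.e.\ $t$. Apply~\eqref{eq:subgrad} to $V^\varphi$ and take the infimum over $\varphi$. For a.e.\ $t$ and every $[V]$ this gives
\[
F(\omega_t)-F([V])\le\norm{\dot W_t}\,\delta_2(\omega_t,[V])+\tfrac L2\delta_2^2(\omega_t,[V]),
\]
so $|\partial F|(\omega_t)\le\norm{\dot W_t}$. Since $(F\circ\omega)'(t)=-\norm{\dot W_t}^2$ by~\eqref{eq:energy}, $\omega$ is a curve of maximal slope.

For (ii), take the representative $U$ in $\Wcal_k$. We claim that $V=j_\tau U$ lies in $\Wcal_k$. Divide each of the $k$ intervals of the grid into $n$ equal pieces. Permuting the pieces within each interval fixes $U$, and so fixes $V$ by~\eqref{eq:equivariance}. Let $V_n$ be obtained by averaging $V$ over each of the $(kn)^2$ small squares. Within each of the $k^2$ large squares, our permutations act transitively on the small squares off the main diagonal. So $V_n$ agrees with an element of $\Wcal_k$ outside a set of area $1/(kn)$. Since $V_n\to V$ in $\Hcal$ and $\Wcal_k$ is closed, the claim follows. The unique Euler step over $\Graphons$ thus already lies in $\Graphons_k$, and restricting the minimization to $\Graphons_k$ changes nothing.
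\end{proof}

The last paragraph also shows that $j_\tau U$ minimizes $\Psi$ over $\Wcal_k$. On $\Wcal_k$ the norm of $\Hcal$ is $1/k$ times the Frobenius norm. So $S_tU$ is the Euclidean gradient flow on matrices with entries in $[-1,1]$, run at speed $k^2$.

\subsection{Convergence of finite dimensional gradient flows}\label{sec:convergence}
In this subsection and the next we work in the setting of Theorem~\ref{thm:main}, and write
\[
Z_k=U_k-U,\qquad W_t=S_tU,\qquad W^k_t=S_tU_k,\qquad E^k_t=W^k_t-W_t-Z_k .
\]
The sequence $(Z_k)$ is null, $E^k_0=0$, and $|E^k_t|\le4$. Theorem~\ref{thm:one} gives $\omega_t=[W_t]$ and $\omega^{(k)}_t=[W^k_t]$. By (F1), $F$ is bounded below and $f(U_k)\to f(U)<\infty$. After discarding finitely many $k$, the identity~\eqref{eq:energy} therefore provides a constant $C$ such that
\begin{equation}\label{eq:bounds}
|f(W_t)|\le C,\qquad|f(W^k_t)|\le C,\qquad\int_0^T\norm{\dot W^k_t}^2\diff t\le C .
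\end{equation}
Condition (c) says that $\sup_{t\le T}\norm{E^k_t}\to0$. It implies (a), because $\cutnorm{W^k_t-W_t}\le\norm{E^k_t}+\cutnorm{Z_k}$. It implies (b), because $W^k_t\in\Wcal$.

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
We shall find $r_k,s_k\ge0$, tending to $0$ in $L^1(0,T)$, such that for a.e.\ $t$,
\begin{align}
-\inner{\dot W_t,E^k_t}&\le f(W^k_t)-f(W_t)+\tfrac L2\norm{E^k_t}^2+r_k(t),\label{eq:A}\\
\inner{\dot W^k_t,E^k_t}&\le f(W_t)-f(W^k_t)+\tfrac L2\norm{E^k_t}^2+s_k(t).\label{eq:B}
\end{align}
Adding these gives $\frac12\frac{\mathrm d}{\mathrm dt}\norm{E^k_t}^2\le L\norm{E^k_t}^2+r_k(t)+s_k(t)$. Gronwall's inequality then yields (c):
\[
\sup_{t\le T}\norm{E^k_t}^2\le2e^{2LT}\int_0^T(r_k+s_k)\diff t\longrightarrow0 .
\]

Let $r_k(t)$ be the least nonnegative number for which~\eqref{eq:A} holds. It tends to $0$ for a.e.\ $t$, by~\eqref{eq:key1} with $X=W_t$, $\xi=-\dot W_t$, $V_k=W^k_t$ and $N_k=Z_k$. It is also at most $4\norm{\dot W_t}+2C$, so dominated convergence applies. This step does not use (b).

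For~\eqref{eq:B}, let $Y^k_t\in\Wcal$ be the truncation of $W_t+Z_k$ to $[-1,1]$. Condition (b) says that $\rho_k=\sup_{t\le T}\norm{Y^k_t-W_t-Z_k}\to0$. Truncation is a contraction that fixes $W^k_t$, so $\norm{W^k_t-Y^k_t}\le\norm{E^k_t}$. Using~\eqref{eq:subgrad} at $W^k_t$ with competitor $Y^k_t$,
\begin{align*}
\inner{\dot W^k_t,E^k_t}&\le\inner{-\dot W^k_t,Y^k_t-W^k_t}+\rho_k\norm{\dot W^k_t}\\
&\le f(Y^k_t)-f(W^k_t)+\tfrac L2\norm{E^k_t}^2+\rho_k\norm{\dot W^k_t}.
\end{align*}
So~\eqref{eq:B} holds with $s_k(t)=|f(Y^k_t)-f(W_t)|+\rho_k\norm{\dot W^k_t}$. We have $\cutnorm{Y^k_t-W_t}\le\rho_k+\cutnorm{Z_k}$. Hence the first term of $s_k$ tends to $0$ uniformly in $t$, by Lemma~\ref{lem:null}(ii) applied along an arbitrary sequence of times. The second term tends to $0$ in $L^1(0,T)$ by~\eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
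Only~\eqref{eq:B} needs a new proof. Put $\theta=\epsilon/4$ and use the competitor $Y^k_t=W^k_t-\theta E^k_t$, which lies in $\Wcal$ because $|W^k_t|\le1-\epsilon$. It differs by $\theta Z_k$ from $A^k_t=(1-\theta)W^k_t+\theta W_t$, and $f(A^k_t)\le C+L$ by~\eqref{eq:convex}. So $f(Y^k_t)-f(A^k_t)\to0$ uniformly in $t$, as above. By~\eqref{eq:subgrad} and then~\eqref{eq:key2}, for a.e.\ $t$,
\begin{align*}
\theta\inner{\dot W^k_t,E^k_t}&\le f(Y^k_t)-f(W^k_t)+\tfrac L2\theta^2\norm{E^k_t}^2\\
&\le\theta\Big(f(W_t)-f(W^k_t)+\tfrac L2\norm{E^k_t}^2\Big)+o(1).
\end{align*}
For large $k$ the error term is bounded uniformly in $t$, by~\eqref{eq:bounds}. Dividing by $\theta$ and using dominated convergence gives~\eqref{eq:B}.
\end{proof}

\subsection{Necessity of the condition}\label{sec:necessity}
It remains to show that convergence of the unlabeled flows forces (c). The idea is that $W^k$ then dissipates energy at the same rate as $W$. Over a short time it must therefore move like a relabeled copy of $W$.

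\begin{proof}[Proof that \textup{(a)} implies \textup{(c)}]
Let $d(t)=\limsup_k\norm{E^k_t}$. By~\eqref{eq:bounds} the curves $E^k$ are equicontinuous, so it suffices to prove that $d=0$ on $[0,T]$. For $0\le t<t+h\le T$, put
\[
\Delta_k=W^k_{t+h}-W^k_t,\qquad\Delta=W_{t+h}-W_t,\qquad a=f(W_t)-f(W_{t+h})=\int_t^{t+h}\norm{\dot W_r}^2\diff r .
\]
By (a) and (F1), $f(W^k_s)\to f(W_s)$ for each $s\le T$. So~\eqref{eq:energy} and the Cauchy--Schwarz inequality give $\limsup_k\norm{\Delta_k}^2\le ha$ and $\norm{\Delta}^2\le ha$. Consequently $|d(t+h)-d(t)|\le2\sqrt{ha}\le h+a$, and $d$ is absolutely continuous.

For a.e.\ $t$ we have $\xi=-\dot W_t\in\partial f(W_t)$ and, as $h\downarrow0$, both $\norm{\Delta+h\xi}=o(h)$ and $a=h\norm{\xi}^2+o(h)$. Fix such a $t$. By (a) there are $\varphi_k\in\Ical$ for which $M_k=W^k_t-W_t^{\varphi_k}$ is null. Apply~\eqref{eq:key1} with $X=W_t$, taking for $V_k$ and $N_k$ the relabelings of $W^k_{t+h}$ and $M_k$ by $\varphi_k^{-1}$. The result is
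\[
\limsup_k\inner{\xi^{\varphi_k},\Delta_k}\le-a+\tfrac L2ha .
\]
Expanding the square, we get
\[
\limsup_k\norm{\Delta_k+h\xi^{\varphi_k}}^2\le ha-2ha+Lh^2a+h^2\norm{\xi}^2=o(h^2).
\]
Therefore $\limsup_k\norm{\Delta_k-\Delta^{\varphi_k}}=o(h)$.

Now put $D^k_s=W_s^{\varphi_k}-W_s$ and $R_k=M_k-Z_k$. Then
\[
E^k_t=D^k_t+R_k,\qquad E^k_{t+h}=D^k_{t+h}+R_k+(\Delta_k-\Delta^{\varphi_k}).
\]
By~\eqref{eq:equivariance} and Theorem~\ref{thm:hilbert}(ii), $\norm{D^k_{t+h}}\le e^{Lh}\norm{D^k_t}$. Since $(R_k)$ is null, Lemma~\ref{lem:null}(i) gives $\inner{R_k,D^k_s}\to0$ for each $s$. So, as $k\to\infty$,
\[
\norm{D^k_{t+h}+R_k}^2\le e^{2Lh}\big(\norm{D^k_t}^2+\norm{R_k}^2\big)+o(1)=e^{2Lh}\norm{E^k_t}^2+o(1).
\]
It follows that $d(t+h)\le e^{Lh}d(t)+o(h)$. Thus $d'\le Ld$ a.e., and $d(0)=0$ gives $d=0$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{A weaker reading of the convexity assumption}\label{sec:weak}
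We have taken (F2) to refer to all generalized geodesics. Following the convention of~\cite{AGS}, one might ask for~\eqref{eq:F2} along only one of them for each choice of base and endpoints. Under (F1) our results hold with that reading too. Related self-improvement results in the Wasserstein space appear in~\cite{CSS1}.

\begin{proposition}
Assume \textup{(F1)}. Suppose that for every base and every pair of endpoints in $\dom F$, some generalized geodesic satisfies~\eqref{eq:F2}. Then~\eqref{eq:convex} holds.
\end{proposition}
\begin{proof}
We use a null sequence that records the labels. Let $k$ run through the powers of $2$, and put $N_k(x,y)=xy\,H_k(x,y)$. Its operator norm is at most $k^{-1/2}$, so $(N_k)$ is null. Fix $U,V\in\dom f$ and a small $\epsilon>0$. For large $k$, the kernels
\[
A_k=(1-\epsilon)U+\epsilon N_k,\qquad B_k=(1-\epsilon)V+\epsilon N_k
\]
lie in $\dom f$, by (F1). Let $\varphi,\varphi_0,\varphi_1\in\Tcal$, depending on $k$, define a generalized geodesic $\vartheta$ from $[A_k]$ to $[B_k]$ with base $[N_k]$ that satisfies~\eqref{eq:F2}.

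Optimality gives $\inner{N_k^\varphi,A_k^{\varphi_0}}\ge\inner{N_k,A_k}$. By Lemma~\ref{lem:null}(i) this becomes $\inner{N_k^\varphi,N_k^{\varphi_0}}\ge\norm{N_k}^2-o(1)$, that is, $\norm{N_k^\varphi-N_k^{\varphi_0}}\to0$. The same holds for $\varphi_1$, so $\norm{N_k^{\varphi_0}-N_k^{\varphi_1}}\to0$. Taking absolute values shows that $\varphi_0(x)\varphi_0(y)-\varphi_1(x)\varphi_1(y)\to0$ in $L^2$. Integrating in $y$ then gives $\varphi_0-\varphi_1\to0$ in $L^2$. Approximating $V$ by Lipschitz functions, we obtain $\norm{V^{\varphi_0}-V^{\varphi_1}}\to0$, and hence $\norm{B_k^{\varphi_0}-B_k^{\varphi_1}}\to0$.

Therefore $\vartheta_t$ converges in $\delta_\cut$ to $[(1-\epsilon)((1-t)U+tV)]$. Also $\delta_2([A_k],[B_k])\le\norm{U-V}$. Letting $k\to\infty$ and then $\epsilon\to0$ in~\eqref{eq:F2} proves~\eqref{eq:convex}.
\end{proof}

\section{Examples of Gradient Flows on Graphons}\label{sec:examples}

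\subsection{Edge density}
Return to $F([W])=-\int W$. Suppose that $\cutnorm{U_k-U}\to0$ and that~\eqref{eq:claim} holds with $T=2$. By~\eqref{eq:linear}, every $W\in\Wcal$ satisfies
\[
\int_0^2\big(1+f(S_tW)\big)\diff t=\tfrac12\norm{1-W}^2 .
\]
Hence $\norm{1-U_k}\to\norm{1-U}$. Since $U_k\to U$ weakly, by Lemma~\ref{lem:null}(i), it follows that $\norm{U_k-U}\to0$.

\begin{takeaway}
A sequence of initial conditions yields~\eqref{eq:claim} for every $T$ and every real valued $F$ satisfying \textup{(F1)} and \textup{(F2)} if and only if it converges in $\delta_2$.
\end{takeaway}

\subsection{Homomorphism functions}
Let $f$ be the homomorphism density of a simple graph with $m\ge1$ edges. It satisfies (F1)~\cite[Chapter 10]{Lov}. Its second derivative in a direction $D$ is a sum of $m(m-1)$ integrals, each at most $\norm{D}^2$ in absolute value by the Cauchy--Schwarz inequality. So~\eqref{eq:convex} holds with $L=m(m-1)$.

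Moreover $f$ is $m$-Lipschitz on $\Wcal$ for the $L^1$ norm. Truncating a kernel $V$ to $[U-m\tau,U+m\tau]$ therefore raises $f$ by at most $m\int(|V-U|-m\tau)^+$, while it lowers $\frac1{2\tau}\norm{V-U}^2$ by at least that amount. By uniqueness of the minimizer, $|j_\tau U-U|\le m\tau$, and so $|S_tU-U|\le mt$. If $|U_k|\le1-\epsilon$, then (b) holds for $T=\epsilon/m$.

\begin{takeaway}
For homomorphism functions, cut convergence of initial matrices with entries in $[-1+\epsilon,1-\epsilon]$ gives convergence of the flows at least up to time $\epsilon/m$. Convergence of the initial matrices in $\delta_2$ gives it for all time.
\end{takeaway}

\end{document}
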